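\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Noninner automorphisms fixing a normal subgroup]{Noninner
automorphisms of order $p$ fixing a prescribed normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20D45; 20D15; 20J06}
\keywords{Automorphisms of $p$-groups; noninner automorphisms; Frattini subgroup; derivations}

\begin{abstract}
Let $N$ be a normal subgroup of a finite $p$-group $G$. We prove that $G$ has
a noninner automorphism of order $p$ leaving $N$ elementwise fixed if $p\geq5$
and $C_G(N)/Z(N)$ is not cyclic, and also if $p$ is arbitrary, $G/N$ needs
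$d\geq2$ generators and $G$ has class at most $d(p-1)/2$. Neither the range of
primes in the first result nor the bound in the second can be improved. The
bound remains asymptotically sharp when $N$ is the Frattini subgroup.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $G$ be a finite non-abelian $p$-group. W.~Gasch\"utz \cite{G} proved that
$G$ has a noninner automorphism of $p$-power order, and P.~Schmid \cite{S1}
showed that it can be chosen to fix $Z(G)$ elementwise. Problem 4.13 of
\cite{Kbook} asks for a noninner automorphism of order exactly $p$. One that
fixes the Frattini subgroup $\Phi(G)$ elementwise exists if $G$ has class 2
and $p$ is odd (H.~Liebeck \cite{L}), if $C_G(Z(\Phi(G)))\neq\Phi(G)$
(M.~Deaconescu and G.~Silberberg \cite{DS}), or if $G$ is regular
\cite{S2,DS}. For class 2 and every prime, A.~Abdollahi \cite{A} found one that
fixes either $\Phi(G)$ or $\Omega_1(Z(G))$. Groups of class 3 are treated in
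\cite{AG,AGW}. Recently M.~Y.~K{\i}zmaz \cite{K} solved the problem for all
$G$. For odd $p$, his automorphism fixes a given maximal normal elementary
abelian subgroup or a subgroup of index $p$ in it.

Here we ask which normal subgroups can be fixed. For $p\geq5$ we obtain a
complete criterion.

\medskip
\noindent{\bf Theorem A.} {\it Let $p\geq5$, let $N$ be a normal subgroup of a
finite non-abelian $p$-group $G$, and put $K=C_G(N)$. If $K/Z(N)$ is not
cyclic, in particular if $K$ is non-abelian, then $G$ has a noninner
automorphism of order $p$ leaving $N$ elementwise fixed. More precisely, $G$
has no such automorphism if and only if $K$ is abelian and the natural map
$H^1(G/N,\Omega_1(K))\to H^1(G/N,K)$ is zero.

For $p=2$ and for $p=3$ there are pairs $(G,N)$ with $K$ non-abelian and with
no such automorphism.}

\medskip
\noindent{\bf Corollary.} {\it Let $p\geq5$ and let $G$ be a finite
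non-abelian $p$-group of class $c$. If $N$ is normal, $G/N$ is not cyclic and
$\Omega_1(Z(N))\leq Z_{p-2}(G)$, then $G$ has a noninner automorphism of order
$p$ leaving $N$ elementwise fixed. This applies to $N=Z_k(G)$ for
$k=\min\{c-1,p-2\}$.}
\medskip

The next result holds for all primes. We write $d(H)$ for the minimal number
of generators of $H$.

\medskip
\noindent{\bf Theorem B.} {\it Let $N$ be a normal subgroup of a finite
$p$-group $G$, with $d=d(G/N)\geq2$. If $G$ has class at most $d(p-1)/2$, then
$G$ has a noninner automorphism of order $p$ leaving $N$ elementwise fixed. For
every $p$ and every $d\geq2$ this fails for some pair $(G,N)$ with $G$ of class
$\lfloor d(p-1)/2\rfloor+1$.}
\medskip

For $N=\Phi(G)$ this extends Liebeck's theorem from class 2 to class
$d(G)(p-1)/2$. It also shows that the alternative $\Omega_1(Z(G))$ in \cite{A}
can be needed only when $p=2$ and $d(G)\leq3$. One might expect much more to be
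true for $\Phi(G)$ than for an arbitrary normal subgroup, but this is not so.
Let $c(p,d)$ be the least class of a finite non-abelian $p$-group $G$ with
$d(G)=d$ in which every automorphism of order $p$ fixing $\Phi(G)$ elementwise
is inner.

\medskip
\noindent{\bf Theorem C.} {\it Such groups exist for all $p$ and all $d\geq2$.
We have $c(p,2)=p$. For $d\geq3$ and $\ell=\lfloor d(p-1)/2\rfloor$,
$$\max\{1,\,(d-6)\log_dp-4\}\ \leq\ c(p,d)-\ell\ \leq\
4+2\left\lceil\frac{\log(2dp^{2d})}{\log\big(\binom d2-1\big)}\right\rceil .$$
In particular $c(p,d)\sim d(p-1)/2$ as $p+d\to\infty$.}
\medskip

As $d\to\infty$, the two bounds are $(1+o(1))\,d\log_dp$ and
$(2+o(1))\,d\log_dp$. We do not determine the exact constant, nor do we
classify the exceptions to Theorem A for $p\leq3$.

The comparison of all derivations with the principal ones is used in
\cite{AG,K}, and the restriction principle in Remark \ref{res} is due to
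K{\i}zmaz. For Theorem A we combine these with derivations into a non-abelian
subgroup. For Theorems B and C we find the least possible length of a module
with few derivations.

\section{\bf Preliminaries}

We write $[x,y]=x^{-1}x^y$, and groups act on the right. For a $Q$-module $A$,
the group $Z^1(Q,A)$ consists of the derivations, that is, the maps with
$\delta(xy)=\delta(x)^y+\delta(y)$. The principal ones are
$\delta_a(x)=a-a^x$. Derivations on $G/N$ are also regarded as maps on $G$.

Call a normal subgroup $N$ of a finite $p$-group $G$ \emph{rigid} if every
automorphism of $G$ of order $p$ fixing $N$ elementwise is inner. A normal
subgroup containing a rigid one is rigid. For a finite $p$-group $Q$, call a
finite $\F_pQ$-module $E$ \emph{balanced} if $|Z^1(Q,E)|\leq|E|$, or
equivalently $\dim H^1(Q,E)\leq\dim E^Q$.

\begin{rem}\label{count}
Let $A$ be a $Q$-module of $p$-power order and $E=\Omega_1(A)$. Then $\delta_a$
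takes its values in $E$ if and only if $pa\in A^Q$. There are at most
$|E||A^Q|$ such elements $a$, and so at most $|E|$ such derivations. Hence $E$
is balanced provided that
\begin{equation}\label{zero}
\text{every derivation $Q\to\Omega_1(A)$ is principal in $A$.}
\end{equation}
Condition \eqref{zero} says that $H^1(Q,E)\to H^1(Q,A)$ is zero.
\end{rem}

\begin{rem}\label{der}
Suppose that $N$ is normal in $G$ and $A=C_G(N)$ is abelian, and put $Q=G/N$.
Each $\delta\in Z^1(Q,A)$ defines an endomorphism
$\alpha_\delta(x)=x\delta(x)$ of $G$ fixing $N$. Every automorphism fixing $N$
has this form, and $\alpha_\delta$ is inner if and only if $\delta$ is
principal. The restriction $\theta=\delta|_A$ is a $G$-endomorphism of $A$, and
by induction $\alpha_\delta^n$ corresponds to the derivation
\begin{equation}\label{power}
\sum_{i=1}^n\binom ni\theta^{i-1}\circ\delta .
\end{equation}
If $C_G(N)\leq N$, then $\theta=0$, and so $N$ is rigid if and only if
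\eqref{zero} holds.
\end{rem}

\begin{rem}\label{res}
A balanced $Q$-module $E$ is balanced over every subgroup $H$ of $Q$
\cite[Lemma 2.1]{K}. Indeed, the module $Y$ coinduced from $E|_H$ has a series
with all factors isomorphic to $E$. As $Z^1(Q,-)$ is left exact, $Y$ is
balanced, and $H^i(Q,Y)\cong H^i(H,E)$ by Shapiro's lemma.
\end{rem}

\begin{rem}\label{self}
If $N\neq1$ is rigid and contains $\Phi(G)$, then $C_G(N)\leq N$. For
$N=\Phi(G)$ this follows from \cite{DS}. We give a proof on the lines of
\cite{A,DS}.

Take $z\in N\cap Z(G)$ of order $p$, and suppose that
$k\in C_G(N)\setminus N$. Choose a homomorphism $\chi:G/N\to\gen z$ with
$\chi(k)\neq1$. The automorphism $x\mapsto x\chi(x)$ is conjugation by some
$a\in C_G(N)$, and $a\notin N$ since $[k,a]\neq1$. Repeating this with $a$ in
place of $k$ gives an element $b$. Then $H=\gen{a,b}\leq C_G(N)$ satisfies
$[G,H]=H'=\gen z$ and $|H:Z(H)|=p^2\geq|G:C_G(H)|$. Thus $G=HC_G(H)$. A
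noninner automorphism $\varphi$ of $H$ of order $p$ fixing $Z(H)$ therefore
extends to a noninner automorphism of $G$ of order $p$ fixing $C_G(H)\geq N$.
To get a contradiction it suffices to find $\varphi$.

If $Z(H)$ is not cyclic, then $\Hom(H/Z(H),\Omega_1(Z(H)))$ gives at least
$p^4$ automorphisms of order dividing $p$, and only $p^2$ are inner. Let $Z(H)$
be cyclic. There is $e\in H\setminus Z(H)$ with $e^p=z^{\binom p2}$. This is
clear if $|H|=8$. Otherwise $z^{\binom p2}\in Z(H)^p$, so the $p$th power map
induces a homomorphism $H/Z(H)\to Z(H)/Z(H)^p$, and we take a suitable
representative of a nontrivial element of its kernel. Choose $g\in H$ with
$[e,g]\neq1$. Then $(ge)^p=g^p$, and we define $\varphi$ by $g\mapsto ge$,
$e\mapsto e^{1+p}$.
\end{rem}

In the rest of this section $Q$ is elementary abelian of rank $d\geq2$ and
$\ell=\lfloor d(p-1)/2\rfloor$. We write
$\Lambda=\F_pQ=\F_p[t_1,\dots,t_d]/(t_1^p,\dots,t_d^p)$, with augmentation
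ideal $I=(t_1,\dots,t_d)$. Let $\Lambda_i$ be the part of degree $i$, and put
$a_i=\dim\Lambda_i$.

\begin{rem}\label{chain}
By \cite{BTK}, the product of two chains with $m$ and $n$ elements splits into
symmetric chains with $m+n-1,\,m+n-3,\dots,|m-n|+1$ elements. So the monomials
of $\Lambda$, ordered by divisibility, are partitioned into chains, each having
degrees $i,i+1,\dots,d(p-1)-i$ for some $i\leq\ell$. We fix such a partition.
The number of chains with at most two elements is $\mu=a_\ell-a_{\ell-1}$, and
$$\mu\geq\max\{1,\ p^{d-6}/d^3\}.$$
Indeed, the rule above gives such a chain when $d=2$ or $3$. For larger $d$
write $d=2k+2$ or $2k+3$. In $k$ variables there are at least $p^k/(kp)$
chains, of at most $kp$ different lengths. By the Cauchy--Schwarz inequality
there are at least $p^{2k}/(kp)^3$ ordered pairs of chains of equal length.
Each pair gives a one-element chain in $2k$ variables, which we multiply by a
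shortest chain in the remaining variables.
\end{rem}

The use of antichains in the next proof is in the spirit of \cite{W}.

\begin{lem}\label{long}
If $E\neq0$ is a balanced $Q$-module, then the annihilator of $I^\ell$ in $E$
has codimension at least $\mu$. In particular $[E,{}_\ell\,Q]\neq0$.
\end{lem}

\begin{proof}
Let $M=L/J$ be a minimal presentation of the dual of $E$, with $L=\Lambda^n$
and $J\subseteq IL$. Since $H^i(Q,E)\cong\operatorname{Ext}^i_\Lambda(M,\F_p)$,
we have $n=\dim E^Q$, and $J$ is the image of $\Lambda^b$ with
$b=\dim H^1(Q,E)\leq n$. Let $U\supseteq U'$ be the preimages in $\Lambda^b$ of
$I^\ell L$ and $I^{\ell+1}L$. The codimension in question is
$$\dim I^\ell M\geq\dim I^\ell M/I^{\ell+1}M=na_\ell-\dim U/U'.$$
Order the monomials of $\Lambda^b$ lexicographically. Then $\dim U/U'$ is the
number of leading monomials of $U$ which are not leading monomials of $U'$.
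These have degree less than $\ell$, because $I^\ell\Lambda^b\subseteq U'$. None
of them divides another, because $IU\subseteq U'$. In each of the $b$
coordinates only $a_{\ell-1}$ chains start below degree $\ell$. Hence
$\dim U/U'\leq ba_{\ell-1}\leq na_{\ell-1}$, and the result follows.
\end{proof}

\begin{lem}\label{short}
There is a faithful $Q$-module $A$ of $p$-power order, with at most $2dp^{2d}$
generators, which satisfies \eqref{zero}, $A^Q\leq\Omega_1(A)$ and
$[A,{}_{\ell+1}\,Q]=0$.
\end{lem}

\begin{proof}
We use the following result \cite[Theorem 1.5]{IQS}; see also \cite{DM}. Let
$\mathcal B$ be a linear space of $a\times a$ matrices over an algebraically
closed field $k$, such that $\dim\mathcal BU\geq\dim U$ for all subspaces $U$
of $k^a$. Then $\mathcal B\otimes M_s(k)$ contains an invertible matrix for
some $s\leq a+1$.

Extend scalars to $k=\overline{\F}_p$, and let $W$ be a space of dimension
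$a_\ell-a_{\ell+1}$. Let $\mathcal B$ consist of the maps
$\Lambda_\ell\to\Lambda_{\ell+1}\oplus W$, $u\mapsto(\lambda u,\psi(u))$, with
$\lambda\in\Lambda_1$ and $\psi$ an arbitrary linear map. Let $U\neq0$ be a
subspace of $\Lambda_\ell$. All but at most $\dim W$ of its leading monomials
have a successor in their chain, and these successors are distinct leading
monomials of $\Lambda_1U$. So $\mathcal BU=\Lambda_1U\oplus W$ has dimension at
least $\dim U$, and the quoted result applies with $a=a_\ell\leq p^{d-1}$.

The determinant on $\mathcal B\otimes M_s(k)$ is a nonzero polynomial of degree
$as<p^{2d}$. Hence there is an invertible element defined over the field of
order $p^{2d}$. Taking its first component and restricting scalars to $\F_p$,
we obtain an $n\times n$ matrix $r$ of linear forms, where $n=2ds$, which maps
$\Lambda_\ell^n$ onto $\Lambda_{\ell+1}^n$.

Put $L=\Lambda^n$ and $J=rL$, let $E$ be the dual of $L/J$, and put $Z=E^Q$.
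Then $I^{\ell+1}$ annihilates $E$, and $\dim Z=n$. The map
$H^1(Q,Z)\to H^1(Q,E)$ is the restriction
$\Hom_\Lambda(IL,\F_p)\to\Hom_\Lambda(J,\F_p)$. It is onto, since $J$ is
generated in degree one. So there are homomorphisms
$\phi_1,\dots,\phi_b:Q\to Z$, with $b\leq n$, whose classes form a basis of
$H^1(Q,E)$. Choose independent elements $z_1,\dots,z_b\in Z$, and form $A$ by
adjoining to $E$ elements $u_1,\dots,u_b$ with
$$pu_i=z_i,\qquad u_i^x=u_i-\phi_i(x)\quad(x\in Q).$$
Independence of the $z_i$ gives $\Omega_1(A)=E$, and so \eqref{zero} holds.
Independence of the classes of the $\phi_i$ gives $A^Q=Z$. As $\ell\geq1$, we
have $[A,{}_{\ell+1}\,Q]=0$. The action is faithful, since every homomorphism
$Q\to Z$ is principal in $A$. Finally, the number of generators of $A$ is at
most $np^d+n\leq2d(p^{d-1}+1)(p^d+1)\leq2dp^{2d}$.
\end{proof}

\section{\bf Proof of Theorem A}

In Steps 1--4 we assume that $p\geq5$, and we write $Q=G/N$.

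\medskip
\noindent{\it Step 1: the case where $K$ is abelian.} Here $N\neq1$. Put
$E=\Omega_1(K)$ and suppose that $N$ is rigid. Let $\delta\in Z^1(Q,E)$ and
$\theta=\delta|_E$. If $\theta^2=0$, then $\alpha_\delta^p=1$ by \eqref{power}.
In that case $\delta$ is principal in $K$, and hence $\theta=0$.

Assume that $\theta\neq0$. We claim that there is a $G$-endomorphism $\phi$ of
$E$ with $\phi\theta\neq0=(\phi\theta)^2$. By Fitting's lemma
$E=E_0\oplus E_1$, with $\theta$ nilpotent on $E_0$ and invertible on $E_1$. If
$E_1=0$, take a suitable power of $\theta$. Otherwise note that
$E_0\supseteq E\cap N\neq0$, and take a nonzero $G$-homomorphism $E_1\to E_0$,
extended by zero on $E_0$. Now the derivation $\phi\circ\delta$ contradicts the
previous paragraph. So $\theta=0$ for every $\delta$, and $K$ satisfies
\eqref{zero}.

Next suppose only that $K$ satisfies \eqref{zero}. By Remarks \ref{count} and
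\ref{res}, $E$ is balanced over $KN/N\cong K/Z(N)$. This group acts trivially
on $E$, so it is cyclic. Let $\alpha_\delta$ be an automorphism of order $p$,
where $\delta\in Z^1(Q,K)$. Then $\theta=\delta|_K$ is nilpotent and vanishes
on $Z(N)$. It acts on $K/Z(N)$ as multiplication by an integer $s$ divisible by
$p$, and so $\theta^2=s\theta$. Now \eqref{power} gives
$p(1+m\theta)\circ\delta=0$ for some integer $m$. Thus $p\delta=0$, and
$\delta$ is principal. Therefore $N$ is rigid. This settles the abelian case.

\medskip
\noindent{\it Step 2: reduction of the non-abelian case.} Suppose, for a
contradiction, that $N$ is rigid and $K$ is non-abelian. Enlarging $N$, we may
assume that it is maximal among the normal subgroups with non-abelian
centralizer. Then $Z(K)\leq N$, so $Z:=Z(K)=K\cap N$.

Let $X=Z\gen e$ be any normal subgroup of $G$ with $X\leq K$ and $|X:Z|=p$.
The rigid subgroup $NX$ has abelian centralizer $A=C_K(e)$, and its centre is
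$X$. By Step 1, $A/X$ is cyclic and $E=\Omega_1(A)$ is balanced over $G/NX$.
Both factors of the series $E\geq E\cap X\geq E\cap Z$ have order at most $p$,
so $[E,K,K,K]=1$. Since $p-1\geq3$, Remark \ref{res} and Lemma \ref{long} show
that $K/X\cong KN/NX$ has no subgroup $C_p\times C_p$. So $K/X$ is cyclic. It
follows that $K/Z\cong C_p\times C_p$, that $K'=\gen z$ has order $p$, and that
$A=X$. Thus, for every choice of $X$,
\begin{equation}\label{bal}
\Omega_1(X)\text{ is balanced over }G/NX.
\end{equation}
We also claim that
\begin{equation}\label{fix}
\text{if $e\in K$, $e^p=1$ and $[e,G]\leq\gen z$, then $e\in Z$.}
\end{equation}
Otherwise $M=C_G(e)$ has index $p$ and contains $N$. Take $g\in K\setminus M$.
Since $(ge)^p=g^p$ and $e\in Z(M)$, there is an automorphism of order $p$
fixing $M$ and sending $g$ to $ge$. It acts nontrivially on $K/Z$, so it is not
induced by an element of $K$. This contradicts the rigidity of $N$.

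Following Baer \cite{B}, we make $K$ into an abelian group $K^+$ by
$a+b=ab[b,a]^{1/2}$. Then $K^+$ is a $Q$-module, and
$$ab=a+b+\tfrac12[a,b],\qquad a^b=a+[a,b]\qquad(a,b\in K).$$
Put $P=\Omega_1(K^+)=\{a\in K:a^p=1\}$. The subgroup
$B=KN/N\cong C_p\times C_p$ of $Q$ satisfies $[P,B,B]=0$. By Remark \ref{res}
and Lemma \ref{long}, $P$ is not balanced over $Q$. By Remark \ref{count},
there is $\delta\in Z^1(Q,P)$ which is not principal in $K^+$. Applying
$\delta$ to $kx=xk^x$ gives
\begin{equation}\label{conj}
\delta(k^x)=\delta(k)^x+[k^x,\delta(x)]\qquad(k\in K,\ x\in G).
\end{equation}

\medskip
\noindent{\it Step 3: the case $\delta(K)\subseteq Z$.} Here $\delta|_K$ is a
homomorphism which is trivial on $Z$, so it is also additive. Define
$f:G\to P$ by $f(x)=\delta(x)+\frac12\delta(\delta(x))$. By \eqref{conj},
$$f(xy)=f(x)^y+f(y)+\tfrac12[\delta(x)^y,\delta(y)]=f(x)^yf(y).$$
Hence $\alpha(x)=xf(x)$ is an endomorphism of $G$ fixing $N$. We have
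$\alpha(a)=a\delta(a)$ for $a\in K$, and so
$$\alpha^p(x)=x\,f(x)^p\,\delta(f(x))^{\binom p2}=x.$$
By rigidity, $\alpha$ is conjugation by some $k\in K$. Then $\delta(a)=[a,k]$
for $a\in K$, and
$$f(x)=[x,k]=k-k^x-\tfrac12[k^x,k],\qquad
\delta(\delta(x))=[f(x),k]=-[k^x,k].$$
It follows that $\delta(x)=k-k^x$, contrary to the choice of $\delta$.

\medskip
\noindent{\it Step 4: the case $\delta(K)\not\subseteq Z$.} By \eqref{conj},
$\delta$ induces a $G$-homomorphism $K/Z\to P/\gen z$. By \eqref{fix}, it maps
the fixed points of $G$ into $Z/\gen z$. So $G$ acts nontrivially on $K/Z$, its
fixed points form a subgroup $X/Z$ of order $p$, and $\delta(X)\subseteq Z$.

Take $g\in K\setminus X$, and put $e=\delta(g)$ and $w=\delta(e)$. Then
$e\notin Z$. As $G$ centralizes $K/X$, it fixes $eZ$, and so $X=Z\gen e$.
Moreover $[e,G]\leq\gen{w,z}$ and $[w,G]\leq\gen z$ by \eqref{conj}. Thus
$e\in Z_3(G)$.

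The group $Q$ is non-abelian and $NX/N$ is central in it, so $G/NX$ is not
cyclic. The image of $g$ in $G/NX$ is central of order $p$. Hence it lies in a
subgroup $H=\gen g\times\gen h\cong C_p\times C_p$. Put $E=\Omega_1(X)$, and
let $E_0$ be the kernel of $(h-1)^{p-1}$ on $E$. We count derivations as in
\cite[Proposition 3.4]{K}. Since $(g-1)^2$ annihilates $E$, evaluation at $g$
and $h$ identifies $Z^1(H,E)$ with the kernel of
$$E\oplus E_0\to E_0,\qquad(a,b)\mapsto a(h-1)-b(g-1).$$
The image of this map lies in $Z$. On the other hand $e\in E_0\setminus Z$,
because $p-1\geq3$. So the map is not onto, and $|Z^1(H,E)|>|E|$. This
contradicts \eqref{bal} and Remark \ref{res}, and proves the theorem for
$p\geq5$.

\medskip
\noindent{\it Step 5: an example for $p=2$.} Let
$G=\gen{a,y\mid a^{16}=y^4=1,\ a^y=a^5}$, $N=\gen{a^2}$ and $e=y^2$. Then
$K=\gen{a,e}$ is non-abelian, $Z(G)=\gen{a^4}$, and $K$ induces 8 inner
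automorphisms. An automorphism fixing $N$ maps $a$ to one of
$a,a^9,a^5e,a^{13}e$. One fixing $a$ maps $y$ to an element $ya^j$ of order 4,
which forces $4\mid j$. So at most 16 automorphisms fix $N$. One of them is the
noninner automorphism $\alpha:a\mapsto a^5e,\ y\mapsto y$, whose square is
conjugation by $e$. Hence each noninner one is the product of $\alpha$ and
conjugation by some $k=a^ie^j$. Its square is conjugation by an element
congruent to $ek\alpha(k)\equiv a^{2i}e^{i+1}$ modulo $Z(G)$. This element is
never central, so $N$ is rigid.

\medskip
\noindent{\it Step 6: an example for $p=3$.} Extend the elementary abelian
group $E=\gen{e,w,z}$ of order 27, first by $h$ and then by $g$, where $z$ is
central and
$$h^9=z,\ \ e^h=ew,\ \ w^h=wz;\qquad g^3=1,\ \ h^g=he,\ \ e^g=ez,\ \ w^g=w.$$
This gives a group $G$ of order $3^6$ with $G'=E$. The element $u=h^3e^{-1}$
satisfies $u^3=z$, $u^g=u$ and $u^h=uw^{-1}$. So $N=\gen{u,w}$ is normal,
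$K=N\gen{e,g}$ is non-abelian, and $Z(G)=\gen z$. Also $K/\gen z$ is
elementary abelian of order 81. To see that $N$ is rigid, it therefore suffices
to show that at most 81 automorphisms $\alpha$ with $\alpha^3=1$ fix $N$.

Such an $\alpha$ preserves $E$ and $\Omega_1(K)=E\gen g$. So $\alpha(h)=hk$ and
$\alpha(g)=gb$, with $k\in g^iN\gen e$ and $b\in e^j\gen{w,z}$ for some
$i,j\in\F_3$. From $h^3u^{-1}=e=[h,g]$ we get
\begin{equation}\label{three}
(hk)^3u^{-1}=\alpha(e)=[hk,gb].
\end{equation}
Modulo $\gen z$ the left side is $ew^{-i}$ and the right side is $ew^{-j}$, so
$i=j$. Next, $\alpha^3(h)=h$ gives $k\alpha(k)\alpha^2(k)=1$. Modulo $\gen z$
this product is $[k,\alpha,\alpha]\equiv w^{-i^3}$, so $i=j=0$. Now
$\alpha(k)\in k\gen z$, whence $k^3=1$ and $k\in E$. Given $k$, equation
\eqref{three} determines $[h,b]$, and so determines $b$ modulo $\gen z$. Thus
there are at most $27\cdot3$ choices for $\alpha$. \hfill$\Box$

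\medskip
\noindent{\bf Proof of the Corollary.} Suppose that $N$ is rigid. By Theorem A
and Remark \ref{count}, $K=C_G(N)$ is abelian, $K/Z(N)$ is cyclic, and
$E=\Omega_1(K)$ is balanced over $G/N$. Then $|E:\Omega_1(Z(N))|\leq p$, so
$E\leq Z_{p-1}(G)$. Since $G/N$ contains $C_p\times C_p$, this contradicts
Remark \ref{res} and Lemma \ref{long}. \hfill$\Box$

\section{\bf Proof of Theorem B}

Replacing $N$ by $N\Phi(G)$, we may assume that $Q=G/N$ is elementary abelian
of rank $d$. If $N=1$, a transvection of $G$ is the required automorphism.
Suppose that $N\neq1$ is rigid. By Remarks \ref{self}, \ref{der} and
\ref{count}, the module $E=\Omega_1(Z(N))$ is balanced. Lemma \ref{long} gives
$[E,{}_\ell\,G]\neq1$. So the class of $G$ exceeds
$\ell=\lfloor d(p-1)/2\rfloor$, a contradiction.

For the last assertion take $A$ as in Lemma \ref{short}, $G=A\rtimes Q$ and
$N=A$. Then $C_G(N)=N$, and $N$ is rigid by Remark \ref{der}. The class of $G$
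is at most $\ell+1$, and hence equal to $\ell+1$. \hfill$\Box$

\section{\bf Proof of Theorem C}

\noindent{\it The lower bound.} Let $G$ be non-abelian of class $c$, with
$d(G)=d\geq2$ and $\Phi(G)$ rigid. As in Section 4, $\Omega_1(Z(\Phi(G)))$ is
balanced over $G/\Phi(G)$. By Lemma \ref{long}, its image in $G/Z_\ell(G)$ has
rank at least $\mu\geq1$. In particular $c>\ell$, and so $c(p,2)\geq p$. The
lower central series of $G/Z_\ell(G)$ refines to a series with at most
$d+d^2+\dots+d^{c-\ell}$ cyclic factors. Hence
$d^{c-\ell+1}>\mu\geq p^{d-6}/d^3$, which is the stated bound.

\medskip
\noindent{\it The upper bound for $d=2$.} For $p=2$, Liebeck \cite{L} gave a
2-generator example of class 2 and order 128. Let $p$ be odd, and put
$$e=p+t^{p-2},\qquad R=\Z[t]/(t^p,\,pe).$$
The ring $R$ has order $p^{2p}$. The element $z=pt^{p-1}=t^{p-1}e=-p^2t$ of $R$
is nonzero, because the lowest coefficient of a nonzero multiple of $pe$ in
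$\Z[t]/(t^p)$ is divisible by $p^2$. Also $pz=tz=0$, and $(1+t)^{p^j}-1$ is
$p^jt$ times a unit. So there is a cyclic extension $G=R\gen y$ of the additive
group of $R$, with $|G:R|=p^3$, in which $y$ acts as $1+t$ and
$y^{p^3}=t^{p-1}$. It has class $p$ and is generated by $y$ and $x=1\in R$. Its
Frattini subgroup is $\mathfrak m\gen{y^p}$, where $\mathfrak m=(p,t)$.

An element $ry^j$ with $r\in R$ centralizes $\Phi(G)$ if and only if
$p^2\mid j$ and $ptr=0$. The annihilator of $pt$ has order $|R/ptR|=p^{p+1}$.
It is therefore generated by $E=eR\cong\F_p[t]/(t^p)$ and the element $t^{p-1}$
of order $p^2$. Thus $C_G(\Phi(G))=E\gen u\leq\Phi(G)$, where $u=y^{p^2}$. As
$u^{p^2}=z$, we have $\Omega_1(E\gen u)=E$.

Let $\delta\in Z^1(G/\Phi(G),E)$. Since $E$ is a free module for
$\gen{y\Phi(G)}$, we may subtract a principal derivation and assume that
$\delta(y)=0$. Then $\delta(x)$ is fixed by $y$, so it lies in
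$\gen z=\gen{[x,u]}$. Hence $\delta$ is a multiple of $\delta_u$, and $\Phi(G)$
is rigid by Remark \ref{der}.

For $p=3$ this group contradicts Theorem 4.4 of the preprint \cite{AG}, which
asserts that $\Phi(G)$ is not rigid when $p$ is odd and $G$ has class 3. In
Case~b of that proof the roles of the two generators are normalized twice, and
the two normalizations need not be compatible.

\medskip
\noindent{\it The upper bound for $d\geq3$.} Let $F$ be the free group on
$x_1,\dots,x_d$, let $Q=F/F'F^p$, and let $A$ be as in Lemma \ref{short}. Let
$m$ be the least integer with $(\binom d2-1)^{m-2}\geq2dp^{2d}$. We shall
construct an example of class at most $\ell+2m$.

Put $S=\Z[F/F']/\mathfrak a^{\ell+1}$, where $\mathfrak a$ is the augmentation
ideal. Then $S$ is a free abelian group of finite rank and $A$ is an
$S$-module. Let $\mathcal W$ be the set of sequences
$\omega=(i_1,\dots,i_{2m})$ in $\{1,\dots,d\}$ that begin with $1,2,2,3$, and
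in which every later pair $(i_{2k-1},i_{2k})$ is increasing and different from
$(1,2)$. By the choice of $m$, the module $A$ is a quotient of
$S^{\mathcal W}$.

For $\omega\in\mathcal W$ let
$V_\omega=S\oplus\Z v_1\oplus\dots\oplus\Z v_{2m}$, and put $v_0=1\in S$. Let
$F$ act on $S$ by multiplication, and for $1\leq k\leq2m$ put
$$v_k(x_i-1)=\begin{cases}v_{k-1}&\text{if }i=i_k,\\0&\text{otherwise.}\end{cases}$$
Consider the series of submodules $V^0<V^1<\dots<V^m$ given by $V^0=S$,
$V^m=V_\omega$ and $V^j=S+\gen{v_1,\dots,v_{2j+1}}$ for $0<j<m$. Since
$i_2=i_3$, at most one generator acts nontrivially on each $V^j/V^{j-1}$. So
$F'$ centralizes $S$ and these $m$ factors. Hence $\gamma_m(F')$ acts through
the group $T_\omega$ of all automorphisms that fix $V^{m-1}$ and add an element
of $S$ to $v_{2m}$. Under conjugation by $F$ we have $T_\omega\cong S$. Let
$\Gamma$ be the image of $F$ in $\prod_\omega\operatorname{Aut}(V_\omega)$, and
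put $T=\prod_\omega T_\omega$.

We claim that $T\leq\Gamma'$. For $\eta=(j_1,\dots,j_{2m})\in\mathcal W$, let
$c_\eta=[c_1,\dots,c_m]$ be the left-normed commutator of the elements
$c_k=[x_{j_{2k-1}},x_{j_{2k}}]$. Write $X_i=x_i-1$, and let $C_k$ be the ring
commutator of $X_{j_{2k-1}}$ and $X_{j_{2k}}$. The component of $c_\eta$ in
$T_\omega/T_\omega\mathfrak a\cong\Z$ is the coefficient of
$X_{i_{2m}}\cdots X_{i_1}$ in the Lie product $[C_1,\dots,C_m]$. This word ends
in $X_2X_1$, which occurs in no $C_k$ except $C_1$. The only term of the Lie
product that ends in $C_1$ is $\pm C_m\cdots C_1$. So the coefficient is $\pm1$
if $\eta=\omega$ and is $0$ otherwise. Thus the image of $\gamma_m(F')$ is a
submodule of $T$ that maps onto $T/T\mathfrak a$. It equals $T$, since
$\mathfrak a$ acts nilpotently. This proves the claim.

Each $V_\omega$ has a series of length $2m+\ell+1$ with trivial action on the
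factors, so $\Gamma$ has class at most $\ell+2m$. The group $\Gamma/T$ acts
faithfully and unipotently on the sum of all the torsion-free groups $V^{m-1}$
and $V_\omega/S$, so it is torsion-free. Factor out the kernel of an
epimorphism $T\to A$. We obtain a nilpotent quotient $\Delta$ of $\Gamma$ such
that $A\leq\Delta'$ and the torsion subgroup of $Z(\Delta)$ is $Z=A^Q$.

If a quotient $\Delta$ with these two properties is infinite, then so is its
centre. Write $Z(\Delta)=Z\times Y$ with $Y\neq1$ free abelian. Then
$Y\cap A=1$. If $vY$ is central of finite order $n$ in $\Delta/Y$, then
$[v,x]\in Y$ and $[v,x]^n=[v^n,x]=1$ for all $x$, so $v\in Z\times Y$. Hence
$\Delta/Y$ has the same two properties and smaller Hirsch length. After
finitely many steps we reach a finite quotient $G$ with $A\leq G'$ and
$Z(G)=Z$. It is a $p$-group, since its centre is one.

As $Q$ acts faithfully on $A$, we have $d(G)=d$ and $C_G(A)=\Phi(G)$. Hence
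$A\leq C_G(\Phi(G))\leq\Phi(G)$. Put $E=\Omega_1(A)$. If
$E<\Omega_1(Z(\Phi(G)))$, choose $v$ in the larger group with $v\notin E$ and
$[v,G]\leq E$. By \eqref{zero}, $\delta_v=\delta_a$ for some $a\in A$. Then
$va^{-1}\in Z(G)\leq A$, so $v\in E$, a contradiction. Therefore
$\Omega_1(Z(\Phi(G)))=E$. It follows that $Z(\Phi(G))$ satisfies \eqref{zero},
and $\Phi(G)$ is rigid by Remark \ref{der}. So $c(p,d)\leq\ell+2m$.

Finally $m=O(d\log p/\log d)$, and this is $o(dp)$ as $p+d\to\infty$.
\hfill$\Box$

\end{document}
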